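\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Dfi}{Definition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}_{\varepsilon}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{\textbf{Mountain-pass hypersurfaces of prescribed mean curvature need not be embedded}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Min-max theory produces hypersurfaces of prescribed mean curvature that are quasi-embedded: two sheets are allowed to touch. We show that this allowance is necessary. For every $n\geq 2$ and $c>0$ we construct a smooth metric on $\RP^{n+1}$ whose mountain-pass hypersurface of constant mean curvature $c$ is an immersed sphere touching itself along a submanifold. That submanifold can have any dimension from $0$ to $n-1$. The sphere is the only non-trivial critical point up to an energy strictly above the mountain-pass level, and the Allen--Cahn min-max solutions of Bellettini and Wickramasekera converge to it.

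We also construct a bounded smooth function $g$ on $\R^{n+1}$ for which the prescribed-mean-curvature functional has mountain-pass geometry and exactly one non-trivial bounded critical set. Its boundary is a sphere touching itself along any preassigned compact null subset of a disk. In particular, no closed embedded hypersurface has mean curvature $g$, whatever its topology, area or Morse index.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N$ be a Riemannian manifold of dimension $n+1\geq 3$ and let $g$ be a function on $N$. Boundaries of mean curvature $g$ are the critical points of
\[
\A^g(E)=\Per(E)-\int_E g .
\]
We call a Caccioppoli set $E$ a \emph{critical set for $g$} if $\A^g$ is stationary at $E$ under compactly supported ambient flows, and \emph{non-trivial} if $\Per(E)>0$. No regularity or stability is required, and sets differing by a null set are identified.

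Bellettini and Wickramasekera \cite{BW} proved that a non-negative Lipschitz function on a closed manifold is the mean curvature of a hypersurface that is \emph{quasi-embedded} off a singular set of dimension at most $n-7$. Near a non-embedded point, such a hypersurface consists of two ordered disks that touch tangentially. For $g\equiv 0$ the maximum principle excludes touching. It is natural to ask whether the touching allowed for $g\not\equiv 0$ reflects a limitation of the regularity theory, which a better use of the min-max property would remove. Our first theorem shows that it cannot be removed, even for constant $g$.

\begin{thm}\label{thm:closed}
Let $n\geq 2$, $0\leq j\leq n-1$ and $c>0$. There are a smooth metric on $N=\RP^{n+1}$, an open set $E_0\subset N$ and a number $\Lambda$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] $\Sigma=\p E_0$ is the image of a smooth two-sided immersion of $S^n$ with mean curvature $c\nu$, where $\nu$ points into $E_0$. It is quasi-embedded, and its non-embedded points form a submanifold diffeomorphic to $\RP^j$.
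\item[{\rm (ii)}] $E_0$ is the only non-trivial critical set for $c$ with $\A^c\leq\Lambda$.
\item[{\rm (iii)}] There is an $L^1$-continuous monotone family of sets joining $\emptyset$ to $N$ along which $\sup\A^c<\Lambda$.
\item[{\rm (iv)}] Let $u_\e$ be any choice of the Allen--Cahn min-max solutions constructed in \cite[Proposition 5.1]{BW} for mean curvature $c$. As $\e\to 0$, we have $u_\e\to 2\chi_{E_0}-1$ in $L^1$, and the normalised energy measures of $u_\e$ converge to the area measure of $\Sigma$.
\end{itemize}
\end{thm}

\begin{oss}
By (ii) and (iii), the conclusion does not depend on the min-max scheme: any method that returns a non-trivial critical set at or below the mountain-pass level must return $E_0$. Since $S^n$ is connected, one cannot recover an embedded solution by discarding components. The case $j=n-1$ shows that min-max solutions attain the bound $n-1$ on the dimension of the touching set in \cite[Remark 1.4]{BW}.
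\end{oss}

For sign-changing $g$ on Euclidean space we can rule out embedded solutions at all energies.

\begin{thm}\label{thm:euclid}
Let $n\geq 2$, and let $Z$ be a non-empty compact subset of the open unit ball of $\R^n$ with Lebesgue measure zero. There are a bounded function $g\in C^\infty(\R^{n+1})$ and a bounded open set $\Omega_0$ such that:
\begin{itemize}
\item[{\rm (i)}] $\p\Omega_0$ is a smooth quasi-embedded sphere with mean curvature $g$ with respect to the inner normal, and its set of non-embedded points is $Z\times\{0\}$;
\item[{\rm (ii)}] $\A^g$ has mountain-pass geometry: $\A^g(E)\geq\frac12\Per(E)$ for all sets of sufficiently small volume, and $\A^g(B_r)\to-\infty$ as $r\to\infty$;
\item[{\rm (iii)}] $\Omega_0$ is the only non-trivial bounded critical set for $g$, and there is none for $-g$.
\end{itemize}
In particular, no closed embedded $C^2$ hypersurface has mean curvature $g\nu$ for a continuous unit normal $\nu$.
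\end{thm}

\begin{oss}[\emph{What is not proved}]
Theorem~\ref{thm:closed} says nothing about critical sets of energy above $\Lambda$, and Theorem~\ref{thm:euclid} concerns a non-compact manifold. We do not decide whether every smooth function on a closed manifold is the mean curvature of some embedded hypersurface. The theorems show that mountain-pass geometry does not by itself force one to exist, and that on a closed manifold there may be none at the mountain-pass level.
\end{oss}

\subsection{The role of degeneracy in the examples}

The following picture motivates the constructions; the proofs do not rely on it. From a touching solution one can lower the energy by opening a neck between the two sheets. One can also move the sheets a distance $s$ apart, after which opening a neck has an energy cost. If separation gains more than the neck then costs, a path can go around the touching solution, which is therefore not the mountain pass. We arrange for the gain from separation to be positive but to vanish extremely fast as $s\to 0$.

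The main task is to exclude \emph{all} competing solutions. These might have arbitrarily many necks, so no curvature estimate is available. We avoid analysing necks altogether, and determine the required rate of vanishing by compactness.

\subsection{An outline of the proofs}

Both theorems are proved in three steps.
\begin{itemize}
\item[{\sc step (i)}] We construct a function $h$ whose level sets $\{h=s\}$, $s\geq 0$, all solve the equation. They are embedded for $s>0$, and the level set $\{h=0\}$ touches itself. For $s<0$ the family continues as self-crossing barriers.
\item[{\sc step (ii)}] We prove a strong maximum principle for critical sets and their limits, valid for either sign of $g$. It shows that a solution with $\max h=s$ contains the leaf at level $s$. After this leaf is subtracted, what remains solves the equation with the opposite orientation, and we show that it vanishes.
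\item[{\sc step (iii)}] We perturb the data by a function of $h$, flat at $h=0$, so that every leaf with $s>0$ is pushed towards larger $s$. If the perturbation is small enough, {\sc step (ii)} forces a solution with $\max h$ in a given dyadic interval to be a smooth graph over a leaf. The classical maximum principle excludes such graphs. A single perturbation meets the requirements of all the intervals.
\end{itemize}

We close the introduction with remarks on earlier work.

\begin{oss}
Besides \cite{BW}, quasi-embedded (or almost embedded) min-max solutions were obtained by Zhou and Zhu \cite{ZZ1,ZZ2} for $n\leq 6$, and by Dey \cite{Dey} for constant $g$ in higher dimensions. The closest result to Theorem~\ref{thm:closed} is the theorem of Bellettini and Workman \cite{BWo} that the Allen--Cahn min-max hypersurface of constant mean curvature is embedded when $N$ has positive Ricci curvature. Their proof builds a path around a touching solution, as in the picture above. Theorem~\ref{thm:closed} shows that their curvature hypothesis cannot be dropped. By White's transversality theorem \cite{Wh2}, smooth solutions do not touch themselves for a generic metric, so any example of this kind must be non-generic.
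\end{oss}

\begin{oss}
Theorem~\ref{thm:euclid} bears on Yau's Problem 59 \cite{Yau}, which asks when a function on Euclidean space is the mean curvature of a closed surface. Embedded spheres exist under barrier and monotonicity conditions; see Treibergs and Wei \cite{TW}. The device of choosing hypersurfaces first and reading off the function afterwards is also used by Caldiroli \cite{Cal}, for a different purpose. The maximum principles of Section~\ref{sec:max} follow ideas of Solomon and White \cite{SW} and of Sch\"atzle \cite{Sch1,Sch2}. We include proofs because we need to keep track of orientation.
\end{oss}

\section{Preliminaries: critical sets, their limits and GMT results}\label{sec:prelim}

The mean curvature of a hypersurface with respect to a unit normal $\nu$ is the scalar $H$ for which $H\nu$ is the mean curvature vector. Thus a Euclidean ball of radius $r$ has \emph{inner} mean curvature $n/r$. We write $|M|$ for the multiplicity one varifold of $M$. Limits of critical sets may carry extra multiplicity, so we work in a larger class.

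\begin{Dfi}[{\sc $g$-pair}]
Let $g$ be smooth. A $g$-pair $(V,E)$ consists of an integral $n$-varifold $V$ and a Caccioppoli set $E$ such that the multiplicity of $V$ is odd $\Hn$-a.e.\ on $\p^\star E$ and even $\Hn$-a.e.\ elsewhere, and
\[
\delta V(X)=\int_E\dv(gX)\qquad\text{for all } X\in C^1_c .
\]
We set $K(V,E)=\spt\|V\|\cup\spt\chi_E$.
\end{Dfi}

A set $E$ is critical for $g$ exactly when $(|\p^\star E|,E)$ is a $g$-pair; we then write $K(E)$ for the associated closed set. For any $g$-pair, $V$ has generalised mean curvature bounded by $|g|$, and $(V,N\setminus E)$ is a $(-g)$-pair. Moreover $\p K(V,E)\subset\spt\|V\|$, since $\chi_E$ is locally constant off $\spt\|V\|$.

All our metrics have the form $G=W^{-2}G^0$ for a smooth background metric $G^0$. If a hypersurface has $G^0$-unit normal $\nu$ and $G^0$-mean curvature $H^0$, then its mean curvature in $G$ is
\begin{equation}\label{eq:conf}
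H=WH^0+n\,\nu(W).
\end{equation}
We regard an integral varifold as a rectifiable set with multiplicity. The varifold of a $g$-pair for $G$ then has $G^0$-mean curvature at most $W^{-1}(|g|+n|\nabla W|)$. This allows us to apply the following standard facts in the fixed metric $G^0$.

\begin{itemize}
\item[(F1)] \emph{Monotonicity} \cite{All,Sim}. An integral varifold with bounded mean curvature has density at least $1$ at each point of its support. Its mass in a small ball centred at such a point has a lower bound depending only on the radius, the mean curvature bound and the local geometry.
\item[(F2)] \emph{Compactness} \cite{All,Wh1}. Let $W_i\to W$ in $C^1_{\rm loc}$ and $g_i\to g$ in $C^0_{\rm loc}$, with $W>0$ and $g$ smooth. Let $(V_i,E_i)$ be $g_i$-pairs for $W_i^{-2}G^0$ with locally bounded masses. Then a subsequence converges to a $g$-pair $(V,E)$ for $W^{-2}G^0$. Here integrality of $V$ is Allard's theorem. The parity condition follows from White's theorem that, under convergence of integral varifolds with locally bounded first variation, the associated mod $2$ cycles converge too. By (F1), $\spt\|V_i\|\to\spt\|V\|$ and $K(V_i,E_i)\to K(V,E)$ locally in the Hausdorff sense.
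\item[(F3)] \emph{Allard regularity} \cite{All,Sim}. Near a point of density $1$, a $g$-pair is a smooth boundary with inner mean curvature $g$. Suppose that, in (F2), $V=|M|$ near a smooth closed embedded hypersurface $M$. Then near $M$, for large $i$, $V_i$ is a smooth multiplicity one graph over $M$, and these graphs converge to $M$ in $C^1$.
\end{itemize}

\section{Maximum principles}\label{sec:max}

\begin{Dfi}[{\sc property $(P_g)$}]
A closed set $K$ has property $(P_g)$ if the following holds. Whenever $\psi$ is $C^2$, $\psi|_K$ has a local maximum at $p$ and $\nabla\psi(p)\neq 0$, we have
\[
\dv\frac{\nabla\psi}{|\nabla\psi|}(p)\leq g(p).
\]
\end{Dfi}

It suffices to test with smooth $\psi$ and strict maxima. Hence $(P_g)$ passes to local Hausdorff limits when the metrics converge in $C^1$ and the functions $g$ converge uniformly.

\begin{lem}\label{lem:weak}
If $(V,E)$ is a $g$-pair, then $K=K(V,E)$ has property $(P_{g_+})$, where $g_+=\max\{g,0\}$.
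\end{lem}

\begin{proof}
We may assume that the test function is the signed distance $d$ to a smooth hypersurface through $p$, and that $d<0$ on $K\setminus\{p\}$ near $p$. Let $\zeta$ be a cut-off function with small support, equal to $1$ near $p$. Put
\[
X=\zeta e^{\lambda d}\nabla d,\qquad I_\lambda=\int\zeta e^{\lambda d}\,d\|V\|,
\]
and let $\lambda\to\infty$. Since $p\in\p K\subset\spt\|V\|$, the quantity $I_\lambda$ decays more slowly than any exponential. So in each integral below, the complement of any neighbourhood of $p$ contributes $o(I_\lambda)$.

For every hyperplane $T$ near $p$ we have $\dv_TX\geq e^{\lambda d}\big(\Delta d+(\lambda-C)|\nabla^Td|^2\big)$. Therefore $\delta V(X)\geq(\Delta d(p)-o(1))I_\lambda$. On the other hand, with $\nu_E$ the outer normal,
\[
\delta V(X)=\int_{\p^\star E}g\,X\cdot\nu_E=g(p)\int_{\p^\star E}X\cdot\nu_E+o(I_\lambda).
\]
The last integral is at most $I_\lambda$. It also equals $\int_E\dv X$, which is at least $-o(I_\lambda)$ because $\dv X\geq0$ near $p$. Thus $\Delta d(p)\leq g_+(p)$.
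\end{proof}

A doubled minimal hypersurface with $E=\emptyset$ shows that $g_+$ cannot be replaced by $g$ in this lemma. For critical sets it can.

\begin{lem}\label{lem:signed}
If $E$ is a critical set for $g$, then $K=K(E)$ has property $(P_g)$.
\end{lem}

\begin{proof}
Suppose that $(P_g)$ fails at $p$. Then there are coordinates $(y,z)\in Q=\overline{B^n_r}\times[-r,r]$ centred at $p$, and a smooth function $\phi$, with two properties. First, $K\cap Q$ lies below the graph $z=\phi(y)$ and meets it only at $p$. Second, for all small $a\in\R^n$ and $b\in\R$, the graph of $\phi+a\cdot y+b$ has downward mean curvature greater than $g$ throughout $Q$.

Let $w(y)$ be the largest $z$ with $(y,z)\in K\cap Q$, or $-r$ if there is none. This function is upper semicontinuous. Fix a small $\delta>0$, and let $A$ be the set of points that maximise $w-\phi-a\cdot y$ for some $|a|\leq\delta$. For $y\in A$, the point $(y,w(y))$ is close to $p$.

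We claim that $|A|>0$; this is the Alexandrov--Bakelman--Pucci argument, cf.\ \cite{CC}. Let $w^\e$ be the sup-convolution of $w$, and define $A_\e$ as above with $w^\e$ in place of $w$. At almost every point of $A_\e$, the semiconvex function $w^\e$ is twice differentiable and $D^2w^\e\leq D^2\phi$. Its first and second derivatives there form an upper jet of $w$ at a nearby point. Lemma~\ref{lem:weak} therefore gives $a^{kl}D_{kl}w^\e\geq-C$, with uniformly elliptic coefficients. Hence $|D^2w^\e|\leq C$ a.e.\ on $A_\e$, independently of $\e$. The map $D(w^\e-\phi)$ is Lipschitz on $A_\e$ and its image contains $B_\delta$. The area formula gives $|A_\e|\geq|B_\delta|/C$. All limit points of the sets $A_\e$ lie in $A$, so the claim follows.

The points $(y,w(y))$ with $y\in A$ thus form a subset of $\p K$ of positive $\Hn$-measure. By (F1), $\Hn$-a.e.\ point of the support of $|\p^\star E|$ has density $1$. By (F3), $E$ has smooth boundary near one of these points. There $\p E$ has downward mean curvature $g$ and touches one of the graphs above from below. This is a contradiction.
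\end{proof}

\begin{lem}\label{lem:strong}
Let $g$ be smooth and let $K$ have property $(P_g)$. Let $\Gamma$ be a smooth embedded disk with inner mean curvature at least $g$. Suppose that $K$ lies on the inner side of $\Gamma$ near a point $p\in K\cap\Gamma$. Then $K$ contains a neighbourhood of $p$ in $\Gamma$.
\end{lem}

\begin{proof}
Use Fermi coordinates $(y,z)$ with $\Gamma=\{z=0\}$ and $K\subset\{z\leq0\}$. If the conclusion fails, there is a small geodesic ball $B\subset\Gamma$ near $p$ whose closure meets $K$ at a single point $q\in\p B$. Choose a smooth function $v$ near $q$ that is positive in $B$, negative outside $\overline B$, and satisfies $\Delta_\Gamma v(q)>0$. Let $D\subset\Gamma$ be a small closed ball about $q$.

For small $\e>0$, the function $z+\e v$ is negative on the part of $K$ over $\p D$, and it vanishes at $q$. Its restriction to $K$ therefore has a non-negative local maximum at a point $(y,z)$ over the interior of $D$. At that point $|z|\leq\e\sup_D|v|$. The inner mean curvature of the level set of $z+\e v$ there is at least
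\[
g(y,z)+\e\Delta_\Gamma v(y)-C|z|-O(\e^2),
\]
with $C$ independent of $D$. Since $v(q)=0$, this exceeds $g(y,z)$ if first $D$ and then $\e$ are small. This contradicts $(P_g)$.
\end{proof}

\begin{Dfi}[{\sc leaves and barriers}]
Let $h$ be continuous on $N$. A \emph{leaf at level $s$} is an immersion $\iota:S^n\to N$ with a chosen inner normal, satisfying two conditions:
\begin{itemize}
\item[{\rm (a)}] $\{h=s\}\subset\iota(S^n)\subset\{h\geq s\}$;
\item[{\rm (b)}] if $h(\iota(x))=s$, then near $\iota(x)$ the set $\{h\leq s\}$ lies on the inner side of the sheet through $x$.
\end{itemize}
It is a \emph{barrier for $g$} if its inner mean curvature is at least $g\circ\iota$ near $\{h\circ\iota=s\}$.
\end{Dfi}

\begin{Prop}\label{prop:split}
Let $(V,E)$ be a $g$-pair such that $K=K(V,E)$ is compact, non-empty and has property $(P_g)$. Let $m=\max_Kh$, and suppose that there is a leaf $\iota$ at level $m$ which is a barrier for $g$.
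\begin{itemize}
\item[{\rm (i)}] We have $\iota(S^n)\subset K$. In particular $h\circ\iota\equiv m$.
\item[{\rm (ii)}] Suppose also that $\Omega=\{h<m\}$ is critical for $g$. Then $(V-|\p^\star\Omega|,\,\Omega\setminus E)$ is a $(-g)$-pair.
\end{itemize}
\end{Prop}

\begin{proof}
The set $\iota^{-1}(K)$ is non-empty and closed, and it is open by Lemma~\ref{lem:strong}. This proves (i).

It follows that $\p\Omega\subset\iota(S^n)\subset\p K\subset\spt\|V\|$. By (F1), $V$ has multiplicity at least $1$ almost everywhere on $\p^\star\Omega$. Hence $V-|\p^\star\Omega|$ is an integral varifold. Since $\chi_{\Omega\setminus E}=\chi_\Omega-\chi_E$ almost everywhere, the parity condition and the first variation identity follow by subtraction.
\end{proof}

\section{Construction of the metric on projective space}\label{sec:metric}

By scaling, it suffices to prove Theorem~\ref{thm:closed} for one value of $c$, which we take small. Constants in $O(c)$ depend only on $n$, $j$ and fixed cut-off functions. Let $\omega$ be the area of the unit sphere $S^n$.

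\subsection{The touching leaf}

Let $\theta\in[0,\pi/2]$ be the distance in $S^n$ from a great sphere $S^j$. The volume density in $\theta$ is a multiple of $J=\cos^j\theta\,\sin^{n-j-1}\theta$. Choose a smooth non-decreasing function $b(\theta)$ that vanishes on $[0,\frac12]$, is constant near $\pi/2$, and satisfies $\int_0^{\pi/2}(1-b)J=0$. The equation $\Delta v=1-b$ has a smooth solution $v=v(\theta)$ on $S^n$, and
\[
v'=J^{-1}\int_0^\theta(1-b)J>0\qquad\text{on }(0,\pi/2).
\]
Define $u=u(\theta)$ by $u(0)=0$ and $\nabla u=c\nabla v/\sqrt{1-c^2|\nabla v|^2}$. Then $u$ is smooth, even and non-negative. It vanishes exactly on $S^j$, it is $O(c)$ with all derivatives, and
\begin{equation}\label{eq:H0}
\dv\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=c(1-b)\leq c,\qquad\text{with equality for }\theta\leq\tfrac12 .
\end{equation}

On the product $S^n\times\R$ put $h=t-u(x)\eta(t)$, where $\eta$ is a cut-off equal to $1$ for $t\leq1$ and to $0$ for $t\geq2$. Let $\nu=\nabla h/|\nabla h|$. Let $H^0=-\dv\nu$ be the mean curvature of the level sets of $h$ with respect to $\nu$. Then $H^0=c(1-b)$ for $t\leq1$, and $H^0=0$ for $t\geq2$.

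\subsection{The conformal factor}

Each flow line of $\nu$ crosses $\{h=0\}$ exactly once. In view of (\ref{eq:conf}), let $w$ solve the linear transport equation
\begin{equation}\label{eq:transport}
wH^0+n\,\nu(w)=c,\qquad w=1\ \text{ on }\{h=0\}.
\end{equation}
The function $y=w-1$ satisfies $n\,\nu(y)+H^0y=c-H^0$. The flow lines are vertical up to $O(c)$. Together with (\ref{eq:H0}), this gives:
\begin{itemize}
\item on $\{|t|\leq2\}$, $y=O(c)$ with all derivatives, and $|y|\leq Cc|h|$;
\item $y=0$ on $\{\theta\leq\frac14,\ |t|\leq\frac12\}$, and $y\leq0$ on $\{h\leq0\}$;
\item for $t\geq2$, $w=a(x)+ct/n$, where $a-1=O(c)$ with all derivatives.
\end{itemize}

Let $\tau=u(1/4)$, which is comparable to $c$. Let $\chi(t)$ be smooth and non-decreasing, with $\chi=0$ for $t\leq\tau/4$, $\chi=1$ for $t\geq\tau/2$, and $\chi'\leq C/\tau$. Put $\tilde w=1+\chi y$. Then $\tilde w=w$ on $\{h\geq0\}$, $\tilde w=1$ for $t\leq\tau/4$, and $|\nabla\tilde w|=O(c)$. On $\{h\leq0\}$ we have
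\begin{equation}\label{eq:inside}
\tilde wH^0+n\,\nu(\tilde w)=(1-\chi)H^0+\chi c+n\,y\,\nu(\chi)\leq c .
\end{equation}

Call $\Phi\in C^\infty(\R)$ \emph{admissible} if $\Phi=0$ on $(-\infty,0]$, $\Phi'>0$ on $(0,\infty)$, and $\Phi+\Phi'\leq c$. The following construction applies to admissible $\Phi$ and to $\Phi=0$.

Define $L$ by $(1+cL/n)^{-n}=0.9$. Fix a smooth function $\rho$ on $(-\infty,2]$ with $\rho=1$ on $(-\infty,0]$, $\rho'<0$ on $(0,2]$, and $\rho(s)=2-s$ near $s=2$. Then
\[
G^0=dt^2+\rho(|t|-L)^2g_{S^n},\qquad |t|\leq L+2,
\]
is a smooth metric on $S^{n+1}$: a long unit cylinder with two caps. Let $N=\RP^{n+1}$ be its quotient by $(x,t)\mapsto(-x,-t)$, and let $P=\{t=0\}\cong\RP^n$. We represent points of $N$ with $t\geq0$, and regard $h$ as a continuous function on $N$ accordingly.

Let $\zeta(t)$ be a fixed cut-off function of $t-L$, equal to $1$ for $t\leq L+\frac12$ and to $0$ for $t\geq L+1$. Set
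\[
W_\Phi=\zeta\,\tilde w\,e^{\Phi(h)}+(1-\zeta)(1+cL/n),\qquad G_\Phi=W_\Phi^{-2}G^0 .
\]
On $S^n\times\R$, the function $\tilde we^{\Phi(h)}$ is smooth and equals $1$ for $t\leq0$. Hence $W_\Phi$ is smooth across $P$, and $G_\Phi$ is a smooth metric on $N$. Moreover
\begin{equation}\label{eq:W}
W_\Phi=1+ct/n+O(c),\qquad|\nabla W_\Phi|=O(c).
\end{equation}

\begin{lem}\label{lem:leaves}
For $\min h\leq s\leq\frac12$, let $\iota_s(x)=[(x,u(x)+s)]$, with inner normal in the direction of $-\nu$.
\begin{itemize}
\item[{\rm (i)}] Each $\iota_s$ is a leaf at level $s$. If $s<0$, then $h\circ\iota_s\not\equiv s$.
\item[{\rm (ii)}] For $s\leq0$, $\iota_s$ is a barrier for $-c$ in $G_\Phi$. The leaf $\iota_0$ has inner mean curvature exactly $-c$. If $\Phi=0$, so do the leaves with $s>0$.
\item[{\rm (iii)}] If $\Phi$ is admissible, no smooth closed hypersurface in $\{h>0\}$ has $|H|\leq c$ in $G_\Phi$.
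\end{itemize}
\end{lem}

\begin{proof}
On the cover, $h=|t|-u\geq t-u$ for $|t|\leq1$. Thus $h(\iota_s(x))=|u(x)+s|-u(x)$. This equals $s$ where $u+s\geq0$ and exceeds $s$ elsewhere. Since $u$ vanishes on $S^j$, (i) follows.

Part (ii) follows from (\ref{eq:conf}), (\ref{eq:transport}) and (\ref{eq:inside}), because $\Phi$ vanishes to infinite order on $(-\infty,0]$.

For (iii), we show that every positive level set of $h$ has mean curvature greater than $c$ with respect to $\nu$. For $t\leq L+\frac12$, this mean curvature is at least $e^{\Phi}\big(c+nw\Phi'|\nabla h|\big)>c$. For $L+\frac12\leq t<L+2$, it is $-nW_\Phi\rho'/\rho+O(c)$, which exceeds $c$ when $c$ is small. A closed hypersurface in $\{h>0\}$ touches such a level set at its minimum of $h$, and lies on the side of $\nu$. Its mean curvature at that point is therefore greater than $c$.
\end{proof}

Put $E_0=\{h>0\}$ and $\Sigma=\iota_0(S^n)$. We have $\iota_0(x)=\iota_0(x')$ with $x\neq x'$ exactly when $x'=-x\in S^j$. Near such a point, $\Sigma$ consists of the two graphs $t=\pm u$. This proves Theorem~\ref{thm:closed}(i) for any admissible $\Phi$.

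\subsection{Energy levels}

By (\ref{eq:W}), for $0<s\leq L$ the slice $\{t=s\}$ has $G_\Phi$-area $\omega(1+cs/n)^{-n}+O(c)$. Also
\[
c\vol\{t>s\}=c\,\omega\int_s^L(1+ct/n)^{-n-1}dt+O(c)=\omega\big[(1+cs/n)^{-n}-0.9\big]+O(c).
\]
The slices in the cap have area at most $0.9\,\omega+O(c)$. Hence
\begin{equation}\label{eq:levels}
\begin{gathered}
\sup_s\A^c(\{t>s\})\leq0.9\,\omega+O(c),\\
\A^c(E_0)=0.9\,\omega+O(c),\qquad c\vol(N)=0.1\,\omega+O(c).
\end{gathered}
\end{equation}
We take $\Lambda=0.95\,\omega$. For small $c$ we have $\A^c(E_0)<\Lambda$, and the sets $\{t>s\}$ give Theorem~\ref{thm:closed}(iii).

\section{Proof of the theorem for constant mean curvature}\label{sec:proof}

\subsection{Locating the solutions of small mass}

\begin{Prop}\label{prop:locate}
The following holds for all sufficiently small $c$, uniformly for $\Phi$ admissible or zero. Let $(V,E)$ be a $c$-pair for $G_\Phi$ with $0<\|V\|(N)\leq1.5\,\omega$. Then $\|V\|(N)\geq0.8\,\omega$. If $\Phi$ is admissible, then also
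\[
\spt\|V\|\subset\{t<\tfrac12\}\qquad\text{and}\qquad\|V\|(N)\geq0.99\,\omega .
\]
\end{Prop}

\begin{proof}
Consider a sequence of such pairs with $c\to0$. By (\ref{eq:W}), the varifolds $V_i$ have $G^0$-mean curvature tending to $0$, and $G^0$-mass eventually at most $1.7\,\omega$. By (F1), their supports are covered by a bounded number of unit balls.

Pass to a subsequence, and take pointed limits at finitely many mutually diverging base points that account for all of the supports. Each limit is a non-zero, compactly supported $0$-pair. It lives in one of three spaces: the cylinder $S^n\times\R$, its quotient by the involution, or a half-cylinder with a cap.

In the capped case, write $s=t-L$. The field $-\rho(s)\p_s$ has divergence $-n\rho'(s)$ on every hyperplane, so the limit varifold has no mass in $\{s>0\}$. In all three cases the support therefore lies in the product region.

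There we test stationarity with $t\,\p_t$, or a translate of it; this field descends to the quotient. It follows that almost every tangent plane is horizontal. Consequently, the product of the limit varifold with any function of $t$ is stationary. By (F1) and the constancy theorem, the limit is a finite sum of slices, and possibly of $P$, with integer multiplicities.

The multiplicity of $P$ is even. Indeed, the limiting characteristic function is constant on the connected set $\{0<t<\delta\}$ for small $\delta$, so $P$ is not part of the reduced boundary. Each slice has mass $\omega$, and so does $2|P|$. The mass bound therefore leaves exactly one limit, which is either a single slice or $2|P|$.

By (\ref{eq:W}), the $G_\Phi$-mass of $V_i$ is at least $0.9\,\omega-o(1)$ in both cases. In the first case, (F3) shows that $V_i$ is a smooth closed hypersurface in $\{h>0\}$ with $|H|=c$. For admissible $\Phi$ this contradicts Lemma~\ref{lem:leaves}(iii). In the second case, the supports converge to $P$ and the $G_\Phi$-masses converge to $\omega$.
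\end{proof}

We now fix $c$ so small that Proposition~\ref{prop:locate} holds, and that all error terms $O(c)$ in estimates of area and energy, above and below, are less than $0.01\,\omega$.

\subsection{The choice of \texorpdfstring{$\Phi$}{Phi}}

\begin{lem}\label{lem:diag}
There is an admissible $\Phi$ for which $G_\Phi$ has no non-trivial critical set $U$ for $-c$ with
\[
\Per(U)\leq1.06\,\omega\qquad\text{and}\qquad0<\max_{K(U)}h\leq\tfrac12 .
\]
\end{lem}

\begin{proof}
Fix $k\geq1$. We claim that there is $\eta_k>0$ with the following property: if $\Phi$ is admissible and $\Phi+\Phi'\leq\eta_k$ on $[0,2^{1-k}]$, then no such $U$ has $\max_{K(U)}h\in[2^{-k-1},2^{-k}]$.

Otherwise there are counterexamples $\Phi_i$, $U_i$ with $W_{\Phi_i}\to W_0$ in $C^1$ on $\{h<2^{1-k}\}$. By (F2), a subsequence converges to a $(-c)$-pair $(V,U)$ for the metric with $\Phi=0$. It satisfies $m=\max_{K(V,U)}h\in[2^{-k-1},2^{-k}]$. The sets $K(U_i)$ have property $(P_{-c})$ by Lemma~\ref{lem:signed}, and hence so does their limit $K(V,U)$.

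By Lemma~\ref{lem:leaves}(ii) and Proposition~\ref{prop:split}, the varifold $V'=V-|\{h=m\}|$ belongs to a $c$-pair. The leaf $\{h=m\}$ has area at least $0.99\,\omega$, so $V'$ has mass at most $0.07\,\omega$. Proposition~\ref{prop:locate} gives $V'=0$. By (F3), $\p U_i$ is then a smooth closed hypersurface in $\{h>0\}$ for large $i$. This contradicts Lemma~\ref{lem:leaves}(iii) and proves the claim.

For $l\in\mathbb Z$, let $\psi_l\geq0$ be smooth and positive exactly on $(2^{l-1},2^{l+1})$. Set $\Phi'=\sum_l\e_l\psi_l$ and $\Phi(0)=0$. Each $\psi_l$ is non-zero on only finitely many of the intervals $[0,2^{1-k}]$. So if the numbers $\e_l>0$ are small enough, $\Phi$ is smooth and admissible, and it satisfies the conditions of the claim for all $k$.
\end{proof}

From now on $N$ carries the metric $G_\Phi$ with this choice of $\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:closed}(ii)]
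Let $E$ be a non-trivial critical set for $c$ with $\A^c(E)\leq\Lambda$. By (\ref{eq:levels}), $\Per(E)\leq1.06\,\omega$. By Proposition~\ref{prop:locate}, $\Per(E)\geq0.99\,\omega$ and $\chi_E$ is constant on the connected set $\{t\geq\frac12\}$.

If this constant were $0$, then $c\vol(E)=O(c)$, and $\A^c(E)\geq0.98\,\omega>\Lambda$. So it is $1$. Thus $U=N\setminus E$ is critical for $-c$ and $K(U)\subset\{t<\frac12\}$.

Let $m=\max_{K(U)}h$. Lemma~\ref{lem:diag} gives $m\leq0$. By Lemmas~\ref{lem:signed} and~\ref{lem:leaves}(ii), Proposition~\ref{prop:split} applies. Its first part, with Lemma~\ref{lem:leaves}(i), gives $m=0$. Its second part shows that $|\p^\star U|-|\Sigma|$ belongs to a $c$-pair of mass at most $0.07\,\omega$. This varifold vanishes by Proposition~\ref{prop:locate}. The set of that pair, $\{h<0\}\setminus U$, therefore has zero perimeter, and so is null. Hence $E=E_0$.
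\end{proof}

\subsection{The Allen--Cahn limit}

Let $\mathsf W$ be a double-well potential as in \cite{BW}, and let $\sigma=\int_{-1}^1\sqrt{\mathsf W/2}$. For $v\in W^{1,2}(N)$ put
\[
\mu_\e[v]=\frac1{2\sigma}\Big(\frac\e2|\nabla v|^2+\frac{\mathsf W(v)}\e\Big)d\vol,\qquad
\F(v)=\mu_\e[v](N)-\frac c2\int_N(v+1).
\]
Up to a positive factor and an additive constant, $\F$ is the functional used in \cite{BW} for mean curvature $c$. We need two results from that paper.
\begin{itemize}
\item[(BW1)] \cite[Section 5]{BW} The critical point $u_\e$ realises the min-max value of $\F$ over paths from $a_\e$ to $b_\e$. These endpoints are the limits of the negative gradient flow from $-1$ and from $1$. The solutions $u_\e$ are uniformly bounded and have Morse index at most $1$. The masses $\mu_\e[u_\e](N)$ are bounded above and away from zero.
\item[(BW2)] \cite[Theorem 1.2]{BW} Along a subsequence of any sequence $\e\to0$, we have $u_\e\to2\chi_E-1$ in $L^1$, and $\mu_\e[u_\e]$ converges to the weight measure of $|\p^\star E|+V_0$. Here $E\neq N$ is a possibly empty critical set for $c$, and $V_0$ is a possibly zero stationary integral varifold of even multiplicity.
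\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:closed}(iv)]
Let $r=\frac nc\log(1+ct/n)$. This is a Lipschitz function on $N$, and $|\nabla r|=1+O(c)$ a.e.\ by (\ref{eq:W}). Let $q_\e$ be the one-dimensional transition profile at scale $\e$, truncated to equal $\pm1$ outside an interval of length $O(\e|\log\e|)$.

As $s$ decreases, the functions $q_\e(r-s)$ form a continuous path in $W^{1,2}(N)$ from $-1$ to $1$. By the coarea formula and the computation leading to (\ref{eq:levels}), we have $\F\leq0.9\,\omega+O(c)+o(1)$ uniformly along this path. Appending the two gradient flow lines does not raise the maximum. Hence every limit in (BW2) satisfies
\begin{equation}\label{eq:AC}
\A^c(E)+\|V_0\|(N)<\Lambda .
\end{equation}

By (\ref{eq:levels}), it follows that $\Per(E)+\|V_0\|(N)\leq1.06\,\omega$. Both $(|\p^\star E|,E)$ and $(V_0,\emptyset)$ are $c$-pairs. By Proposition~\ref{prop:locate}, each of the two varifolds is either zero or has mass at least $0.99\,\omega$. By (BW1), exactly one of them is non-zero.

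If it were $V_0$, then $E=\emptyset$, and (\ref{eq:AC}) would fail. So $V_0=0$, and $E=E_0$ by part (ii). Since every subsequential limit is the same, the whole family converges.
\end{proof}

\section{A function on Euclidean space with no embedded solution}\label{sec:euclid}

We now prove Theorem~\ref{thm:euclid}. Write $X=(x,t)\in\R^n\times\R$.

\subsection{The unperturbed function}

Choose a smooth $v:\R^n\to[0,1]$ with zero set $Z$ and with $v=1$ for $|x|\geq1$. Put $u=\delta v$, where $\delta>0$ is small. Let $D\subset B_4$ be a smooth compact convex body whose part over $\{|x|\leq2\}$ is the slab $\{|t|\leq\delta\}$. Let $d$ be the signed distance to $\p D$, negative inside. This function is convex. It is smooth on $\{d>-2\delta_1\}$ for some $\delta_1\in(0,\delta/2)$, and it equals $|t|-\delta$ for $|x|\leq\frac32$.

Let $M(a,b)$ be a regularised maximum: it is smooth, convex, non-decreasing in each variable, and equal to $\max\{a,b\}$ when $|a-b|\geq1$. With $\eta$ as in Section~\ref{sec:metric}, set
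\[
h=M\big(d,\,2|X|-10\big)+(\delta-u(x))\,\eta(|t|),\qquad\Omega_s=\{h<s\},\qquad H=\dv\frac{\nabla h}{|\nabla h|}.
\]
For small $\delta$, the following hold.
\begin{itemize}
\item On $\{|x|\leq\frac32,\ |t|\leq1\}$ we have $h=|t|-u$. There $H=-\dv\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)$ is independent of $t$, so it extends smoothly across $t=0$. Thus $H$ is smooth on $\{|x|<\frac32\}\cup\{h>-2\delta_1\}$.
\item On $\{|x|\leq1,\ |t|\leq2\}$ we have $|H|\leq C\delta\leq\frac14$. Elsewhere $H\geq0$, by convexity.
\item For $|X|\geq12$, the level sets of $h$ are round spheres and $H=n/|X|$.
\end{itemize}

For $s>0$, the level set $\{h=s\}$ is a smooth embedded sphere. For $-\delta_1<s\leq0$, we join the two graphs $t=\pm(u+s)$ over $\{|x|\leq\frac32\}$ to the remaining part of $\{d=s\}$, which gives an immersed sphere. In both cases we obtain a leaf $\iota_s$ at level $s$ with inner mean curvature $H$. As in Lemma~\ref{lem:leaves}(i), $h\circ\iota_s\not\equiv s$ when $s<0$. The leaf $\iota_0$ parametrises $\p\Omega_0$ and touches itself exactly along $Z\times\{0\}$.

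Choose $\chi\in C_c^\infty(\Omega_0;[0,1])$ equal to $1$ on $\{h\leq-\delta_1\}$, and define
\[
g_0=(1-\chi)H-\tfrac14\chi,\qquad g_\varphi=g_0+\varphi(h).
\]
Here $\varphi\in C^\infty(\R)$ vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and satisfies
\begin{equation}\label{eq:phi}
(1+s)\varphi(s)+(1+s)^2|\varphi'(s)|\leq a\qquad(s>0)
\end{equation}
for some $a\in(0,1]$. The function $g_\varphi$ is smooth and bounded. The leaves with $s\leq0$ are barriers for $g_\varphi$, and $g_\varphi=H$ on $\p\Omega_0$. Since $Z$ is a null set, $\Omega_0$ is critical for $g_\varphi$.

We record three consequences. The first two hold also for $\varphi=0$.
\begin{itemize}
\item[(E1)] \emph{Every compactly supported $(-g_\varphi)$-pair is zero.} We have $g_\varphi\geq-\frac14$ everywhere and $g_\varphi\geq0$ outside $B_4$. Hence $(-g_\varphi)_+<n/|X|$. Now apply Lemma~\ref{lem:weak} with $\psi=|X|$ at a farthest point from the origin.
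\item[(E2)] \emph{A critical set $E\subset\overline{B_r}$ for $g_\varphi$ has $\Per(E)\leq Cr^n$, with $C$ independent of $\varphi$.} Indeed, $n\Per(E)=\int_E\dv(g_\varphi X)$, and $|\dv(g_\varphi X)|\leq C/|X|$ by (\ref{eq:phi}).
\item[(E3)] \emph{No smooth closed hypersurface in $\{h>0\}$ that is a $C^1$-small graph over a positive level set of $h$ has inner mean curvature $g_\varphi$.} At its minimum of $h$, such a hypersurface touches a level set from outside. Its inner mean curvature there is at most $H$, and $H<g_\varphi$.
\end{itemize}

\subsection{Excluding solutions that leave the touching leaf}

For a non-trivial bounded critical set $E$, write $m(E)=\max_{K(E)}h$.

\begin{lem}\label{lem:far}
There are $a\in(0,1]$ and $R>0$ such that, if $\varphi$ satisfies {\rm(\ref{eq:phi})}, no bounded critical set for $g_\varphi$ has $m(E)\geq R$.
\end{lem}

\begin{proof}
Otherwise there are $a_i\to0$ and critical sets $E_i$ for $g_{\varphi_i}$ with $r_i=\max_{K(E_i)}|X|\to\infty$. The sets $E_i/r_i$ are critical for the functions $r_i\,g_{\varphi_i}(r_iX)$. These converge to $g_\infty=n/|X|$ locally uniformly in $\R^{n+1}\setminus\{0\}$.

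By (E2) and (F2), a subsequence converges there to a $g_\infty$-pair $(V,E)$. The set $K(V,E)$ has property $(P_{g_\infty})$, lies in $\overline{B_1}$, and meets $\p B_1$. By Lemma~\ref{lem:strong}, it contains $\p B_1$. As in Proposition~\ref{prop:split}(ii), it follows that $(V-|\p B_1|,\,B_1\setminus E)$ is a $(-g_\infty)$-pair in $\R^{n+1}\setminus\{0\}$.

If this pair were non-zero, Lemma~\ref{lem:weak} at a farthest point from the origin would give $n/|X|\leq0$. Hence $V=|\p B_1|$. By (F3), for large $i$ the boundary of $E_i$ contains a smooth graph over $\p B_{r_i}$, which is $C^1$-small after rescaling and has $E_i$ on its inner side. This contradicts (E3).
\end{proof}

Fix these values of $a$ and $R$.

\begin{lem}\label{lem:near}
One can choose $\varphi$ satisfying {\rm(\ref{eq:phi})}, and equal to a positive multiple of $1/(1+s)$ for large $s$, so that no bounded critical set for $g_\varphi$ has $m(E)>0$.
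\end{lem}

\begin{proof}
Fix $k\geq0$. We claim that there is $\eta_k>0$ such that, if $\varphi\leq\eta_k$ on $[0,2^{1-k}R]$, no bounded critical set has $m(E)\in[2^{-k-1}R,2^{-k}R]$.

Otherwise, by (E2) and (F2), a sequence of counterexamples $E_i$ converges to a compactly supported $g_0$-pair $(V,E)$. The set $K(V,E)$ has property $(P_{g_0})$, and $m=\max_{K(V,E)}h$ is positive. The set $\Omega_m$ is critical for $g_0$. Proposition~\ref{prop:split} and (E1) therefore give $(V,E)=(|\p\Omega_m|,\Omega_m)$. By (F3), $\p E_i$ is a small smooth graph over $\p\Omega_m$ for large $i$. This contradicts (E3) and proves the claim.

As in Lemma~\ref{lem:diag}, a sum of bump functions with small coefficients gives a smooth function that is positive exactly on $(0,4R)$, satisfies all the conditions of the claim, and obeys (\ref{eq:phi}) with $a/2$. Add to it $a'\beta(s)/(1+s)$, where $\beta$ is a cut-off vanishing for $s\leq2R$ and equal to $1$ for $s\geq3R$. For small $a'>0$, the sum satisfies (\ref{eq:phi}). The claim excludes $0<m(E)\leq R$, and Lemma~\ref{lem:far} excludes $m(E)\geq R$.
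\end{proof}

\subsection{Concluding argument}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Let $g=g_\varphi$, with $\varphi$ from Lemma~\ref{lem:near}. Part (i) holds by construction.

The first assertion of (ii) follows from the isoperimetric inequality, since $g$ is bounded. For large $r$,
\[
\frac d{dr}\A^g(B_r)=-\omega r^n\varphi(2r-10)=-\frac{a'\omega r^n}{2r-9},
\]
which gives the second assertion.

For (iii), there is no non-trivial bounded critical set for $-g$, by (E1). Let $E$ be one for $g$, and let $m=m(E)$. Lemma~\ref{lem:near} gives $m\leq0$. If $m\leq-\delta_1$, then $g=-\frac14$ on $K(E)$, which contradicts Lemma~\ref{lem:weak} at a farthest point from the origin. So $-\delta_1<m\leq0$, and the leaf $\iota_m$ is a barrier for $g$.

By Lemma~\ref{lem:signed} and Proposition~\ref{prop:split}(i), we have $m=0$. By Proposition~\ref{prop:split}(ii), the pair $(|\p^\star E|-|\p^\star\Omega_0|,\,\Omega_0\setminus E)$ is a compactly supported $(-g)$-pair. It vanishes by (E1), so $E=\Omega_0$.

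Finally, each component of a closed embedded hypersurface with mean curvature $g\nu$ bounds a bounded set that is critical for $g$ or for $-g$. By (iii), this set would be $\Omega_0$, whose boundary is not embedded.
\end{proof}

\end{document}
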